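# Imputation Assisted Voting for Agnostic Semi-supervised Robust Learning: The Optimal Factor Is 3/2

Claude

*Autonomous unpublished manuscript*

## Abstract

Training a classifier that withstands test-time perturbations can require far more labels than are available. Unlabeled data reduce the requirement to a dimension $d=\mathrm{VC}_{\mathcal U}$, which can be arbitrarily smaller than the VC dimension. When the best robust risk $\eta$ in the class is positive, however, the known guarantee at this label budget is $3\eta+\epsilon$, while the known lower bound only excludes factors below $3/2$. In this paper, we close the gap. We propose an imputation assisted voting (IAV) procedure that attains expected robust risk $\frac32\eta+\epsilon$ with $O(d\log^2(1/\epsilon)/\epsilon)$ labels, improving the dependence on $\epsilon$ as well as the factor. The factor is optimal, and the labeled and unlabeled sample sizes are optimal up to logarithms. We also study the factor one. When a discrete marginal distribution is known, it is attainable exactly when the robust shattering dimension is finite. We show that no unlabeled sample size fixed in advance can replace this knowledge, and that the robust shattering dimension does not bound the supervised sample complexity.

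## 1 Introduction

A classifier deployed against an adversary must be correct on every admissible perturbation of a test input. Learning such a classifier can take many more examples than ordinary classification, and labels are the costly part of these examples. Carmon et al. (2019) and Uesato et al. (2019) showed, in experiments and in a Gaussian model, that most of the additional examples need not be labeled. Their method imputes the missing labels with an ordinary classifier and then trains robustly on the imputed data. It is thus important to know what unlabeled data can guarantee without distributional assumptions.

The question is difficult when the hypothesis class $\mathcal H$ is mis-specified, so that its best robust risk $\eta$ is positive. First, imputation errors are charged several times in the analysis of robust training, which inflates $\eta$ by a constant factor. Second, the set on which a hypothesis fails to be robust can be much more complex than the labels that it predicts. A small labeled sample then cannot reveal whether this set overlaps with the label noise. In this paper, we determine the exact cost of this ignorance.

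Under the supervised setting, the problem is well understood in terms of the VC dimension $v$. Montasser et al. (2019) proved that VC classes are robustly learnable. Montasser (2026) and Hanneke and Shaeiri (2026) recently obtained sample sizes linear in $v$, and the latter also obtained the optimal agnostic rate. Montasser et al. (2019) introduced two smaller parameters, $d=\mathrm{VC}_{\mathcal U}(\mathcal H)$ and the robust shattering dimension $r$, and asked whether $r$ characterizes learnability. Montasser et al. (2022) gave a characterization by a different dimension.

Under the semi-supervised setting, the closest work is Attias et al. (2022). They showed that, up to logarithms, $d/\epsilon$ labels are necessary and sufficient when $\eta=0$. For $\eta>0$, they attained risk $3\eta+\epsilon$ with $\tilde O(d/\epsilon^2)$ labels; an earlier abstract announced $2\eta+\epsilon$. They also proved that no factor below $3/2$ is attainable with a label budget governed by $d$, and that the factor one requires $r<\infty$. Ashtiani et al. (2025) obtained the factor 3 by a simpler learner in a model with tolerance. To our knowledge, the optimal factor has remained open, as has the sufficiency of $r<\infty$.

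Our procedure builds a small family of imputation rules from the unlabeled data and uses the labels only to weight these rules. It outputs a vote of at most seven robust classifiers. Votes of seven, selected by a minimax argument, were used by Blanc (2026) for learning with malicious and nasty noise, and our scalar inequality (12) is a quantitative form of his. A related rounding gives the factor $3/2$ for vertex cover in Derakhshan et al. (2023, 2025). These arguments do not involve an unknown imputation rule. Learning that rule creates a first-order error, which would cost $d/\epsilon^2$ labels. We remove it by a correction to the voting rule that gains accuracy wherever the imputation rules disagree. For the factor one, our main tool is a new covering lemma for independent sets in a graph.

Section 2 defines the model and Section 3 describes the procedures. Section 4 gives the upper and lower bounds. All proofs are in the Supplementary Material.

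## 2 Settings and Notations

Let $\mathcal X$ be an instance space, $\mathcal H\subseteq\{\pm1\}^{\mathcal X}$ a nonempty class, and $\mathcal U(x)\ni x$ the known set of perturbations of $x$. For a classifier $g$ and a distribution $P$ on $\mathcal X\times\{\pm1\}$, define
$$\ell(g;x,y)=1\{g(z)\ne y\text{ for some }z\in\mathcal U(x)\},\qquad R(g)=E_P\,\ell(g;X,Y),\qquad \eta=\inf_{h\in\mathcal H}R(h).$$
We call $g$ *correct* at $(x,y)$ if $\ell(g;x,y)=0$, and write $S_g$ for the set of such pairs. The learner receives $n$ labeled examples from $P$ and $N$ unlabeled examples from its marginal $\mu$, all independent. It may randomize, and its output $\hat g$ need not belong to $\mathcal H$.

Each $h$ defines a partial function $h^\star$, with $h^\star(x)=y$ if $(x,y)\in S_h$ and $h^\star(x)=\star$ if there is no such $y$. A class of partial functions shatters a set if it realizes every $\pm1$ pattern on that set (Alon et al., 2021). We use three dimensions, which satisfy $d\le r\le v$.

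- $d=\mathrm{VC}_{\mathcal U}(\mathcal H)$ is the VC dimension of $\{h^\star:h\in\mathcal H\}$.
- $r$ is the largest number of pairs $(x_j^+,x_j^-)$ with $\mathcal U(x_j^+)\cap\mathcal U(x_j^-)\neq\emptyset$ such that, for every sign vector $b$, some $h\in\mathcal H$ has $h^\star(x_j^{b_j})=b_j$ for all $j$.
- $v$ is the VC dimension of $\mathcal H$.

**Notations.** All constants denoted by $c$ or $C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are universal. In upper bounds, $d$ and $r$ are replaced by 1 if they are zero. We write $[N]=\{1,\dots,N\}$ and $\mathrm{Hel}^2(a,b)=\sum_i(\sqrt{a_i}-\sqrt{b_i})^2$. The risk of a distribution over classifiers is its average risk. For uncountable $\mathcal X$, we adopt the usual convention that the functions involved are measurable.

## 3 Methodology

### 3.1 IAV Learning with an Unlabeled Sample

Let $n\ge2d$ and $N\ge2$. We first draw $J_1,\dots,J_n$ independently and uniformly from $[N]$. We place a fresh labeled example at each position in $\{J_1,\dots,J_n\}$ and an unlabeled example at each other position. Together with its hidden labels, the resulting *pool* $(X_i,Y_i)_{i\le N}$ is an i.i.d. sample that is independent of the $J_t$. For $\mathbf y\in\{\pm1\}^N$, let
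$$R_N(g;\mathbf y)=\frac1N\sum_{i=1}^N\ell(g;X_i,y_i).$$
Let $\mathcal H_N\subseteq\mathcal H$ contain one representative of each pattern $(h^\star(X_i))_{i\le N}$. The procedure has three steps.

In Step (i), we construct the imputation rules. With $\tau=d/n$, Lemma C1 gives a family $\mathcal F\subseteq\{\pm1\}^N$ and a map $h\mapsto f_h$ from $\mathcal H_N$ to $\mathcal F$ such that
$$\frac1N\#\{i:h^\star(X_i)=-f_h(i)\}\le\tau,\qquad \log|\mathcal F|\lesssim d\log^2(n/d).\tag{1}$$
Building a finite cover from unlabeled data is a standard device; see Hopkins et al. (2022).

In Step (ii), we construct the voters. For each $h\in\mathcal H_N$, Lemma B3 boosts a supervised learner into a classifier $\tilde h$ that has a short description and satisfies
$$\tilde h\text{ is correct at }(X_i,h^\star(X_i))\text{ whenever }h^\star(X_i)\neq\star.\tag{2}$$
A *vote* predicts $+1$ exactly when at least $\theta$ of $\tilde h_1,\dots,\tilde h_k$ do, where $1\le\theta\le k\le7$. Let $\mathcal G$ be the finite set of votes.

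In Step (iii), we use the labels. Let $w_1$ be uniform on $\mathcal F$. For $t=1,\dots,n$, we find a distribution $Q_t$ on $\mathcal G$ and scores $\psi_t:\mathcal F\times[N]\times\{\pm1\}\to[-\frac12,\frac12]$ such that
$$\sum_f w_t(f)e^{\psi_t(f,i,y)}\le1\quad\text{for all }i,y,\tag{3}$$
$$R_N(Q_t;\mathbf y)\le\frac32\{R_N(h;\mathbf y)+\tau\}+\frac{C_1}N\sum_{i=1}^N\psi_t(f_h,i,y_i)\quad\text{for all }h\in\mathcal H_N,\ \mathbf y\in\{\pm1\}^N.\tag{4}$$
This is a convex feasibility problem that does not involve the hidden labels. We prove that it always has a solution for a universal constant $C_1$. We then update
$$w_{t+1}(f)\propto w_t(f)\exp\{\psi_t(f,J_t,Y_{J_t})\}.$$
The IAV classifier $\hat g$ is a single draw from $\bar Q=n^{-1}\sum_tQ_t$.

Condition (4) states that, whenever $Q_t$ misses the factor $3/2$ against $h$, the next label is expected to raise the weight of $f_h$. This can happen only to a total extent of $\log|\mathcal F|$, however complex $\mathcal H_N$ may be. The design follows the information-ratio analysis of Russo and Van Roy (2016), in the minimax form of Lattimore and György (2021).

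### 3.2 Learning with a Known Marginal Distribution

Let $\epsilon,\delta\in(0,1/2)$. Suppose that we are given a finitely supported $\hat\mu$ with $\sup_A|\hat\mu(A)-\mu(A)|\le\epsilon$. If $\mu$ is known and has countable support, truncation provides $\hat\mu$.

Define the *conflict graph* by joining $(x,+1)$ and $(x',-1)$ when $\mathcal U(x)\cap\mathcal U(x')\ne\emptyset$. Every $S_g$ is an independent set. Conversely, every independent set $I$ lies in $S_{g_I}$, where $g_I(z)=+1$ exactly when $z\in\mathcal U(x)$ for some $(x,+1)\in I$.

Let $J=\lceil\log_2(1/\epsilon)\rceil$. For $j\le J$, Lemma B2 gives a family $\mathcal I_j$ of independent sets such that
$$\log|\mathcal I_j|\lesssim rj^3,\qquad \min_{I\in\mathcal I_j}\sum_{(x,y)\in S_h\setminus I}\hat\mu(x)\le2^{-j}\quad\text{for all }h\in\mathcal H.\tag{5}$$
A *chain* is a sequence $(I_1,\dots,I_k)$ with $k\le J$ and $I_j\in\mathcal I_j$. Put $I_0=\emptyset$, $D_j=I_j\triangle I_{j-1}$ and $\kappa_j=\{rj^3+\log(1/\delta)\}/n$. With $P_n$ the empirical law of the labeled sample, we select the chain that maximizes
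$$P_n(I_k)-\mathrm{pen},\qquad \mathrm{pen}=C_2\sum_{j\le k}\Big\{\sqrt{P_n(D_j)\kappa_j}+\kappa_j\Big\},\tag{6}$$
where $C_2$ is a large universal constant. We output $\hat g=g_{I_k}$. Multiscale covers of partial classes have also been used to remove logarithmic factors by Alon et al. (2026) and Zou (2026).

## 4 Theory

Section 4.1 gives the assumption for IAV. Section 4.2 contains its risk bound and Section 4.3 the matching lower bound. Section 4.4 treats the factor one.

### 4.1 Assumptions

**Assumption 1.** There are an integer $m\ge1$ and a map $\mathbb A$ from labeled samples of size $m$ to classifiers with the following property. For every $P$ with $\eta=0$, the output of $\mathbb A$ on an i.i.d. sample has robust risk at most $1/3$ with probability at least $2/3$.

Assumption 1 only asks that the problem be learnable with full supervision. It is unavoidable, since a semi-supervised learner can be run on fully labeled data. By Theorem 1 of Hanneke and Shaeiri (2026), it holds with $m\lesssim v+1$ for every $\mathcal U$. It can also hold when $v=\infty$.

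### 4.2 Risk Bound for the IAV Classifier

**Theorem 1 (IAV learning).** *Suppose that Assumption 1 holds, $n\ge2d$ and $N\ge2$. Let $\beta=m\log^2(N)/N$. For every $P$,*
$$E\,R(\hat g)\le\frac32\eta+C\left\{\frac{d\log^2(n/d)}{n}+\sqrt{\eta\beta}+\beta\right\}.$$

We make three comments. First, the factor 3 of Attias et al. (2022) is reduced to $3/2$. Second, the label term has the fast rate $d/n$ up to logarithms, although the problem is agnostic. It depends on neither $v$ nor $N$. Since order $d/\epsilon$ labels are needed even when $\eta=0$ (Attias et al., 2022), this term is optimal up to logarithms for every class with $d\geq2$. Third, the complexity $m$ of supervised robust learning is charged only to the unlabeled sample. The guarantee is statistical, and we do not claim that IAV runs in polynomial time.

A high-probability guarantee costs an additional number of labels that is free of all dimensions.

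**Corollary 1.** *Under Assumption 1, for $\epsilon,\delta\in(0,1/2)$ there is a learner with*
$$n\asymp\frac{d\log^2(1/\epsilon)}{\epsilon}+\frac{\log\{1/(\epsilon\delta)\}}{\epsilon^2},\qquad N\asymp\frac{m\log^2(m/\epsilon)+\log(1/\delta)}{\epsilon^2}$$
*that satisfies $R(\hat g)\le\frac32\eta+\epsilon$ with probability at least $1-\delta$.*

### 4.3 Optimality of the Factor and of the Unlabeled Sample Size

**Theorem 2.** *For every integer $v\ge1$ there is a finite problem with $d=0$ and VC dimension at most $v$ with the following property. If $n\le v/4$, $N\ge v$ and $\alpha\in[1,3/2]$, every learner satisfies*
$$\sup_P E\{R(\hat g)-\alpha\eta\}\ge\frac16\left[\max\left\{\frac32-\alpha,\ \sqrt{\frac v{8N}}\right\}-2^{-v/4}\right].$$

For $\alpha<3/2$, this recovers the lower bound of Attias et al. (2022), so that $3/2$ is the optimal factor. For $\alpha=3/2$, it shows that the term $\sqrt{\eta\beta}$ in Theorem 1 is optimal up to a logarithm when labels are scarce and $N\le v2^{v/2}/32$.

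### 4.4 The Factor One and the Robust Shattering Dimension

**Theorem 3 (Known marginal).**

*(a) Suppose that $r<\infty$ and $n\ge\{r+\log(1/\delta)\}/\epsilon^2$. The procedure in Section 3.2 satisfies $R(\hat g)\le\eta+C\epsilon$ with probability at least $1-\delta$.*

*(b) For every class and all integers $2\le k\le\min(r,n)$, there is a finitely supported $\mu$ such that every learner, even knowing $\mu$, has $E\{R(\hat g)-\eta\}\ge(k-1)/(144n)$ for some $P$ with marginal $\mu$.*

Hence, for known discrete marginals, the factor one is attainable exactly when $r<\infty$. Assumption 1 is not needed. The necessity of $r<\infty$ is due to Attias et al. (2022), and we include (b) in the form that we use. The sample size in (a) is optimal over classes with a given $r$, because $\mathcal U(x)=\{x\}$ gives the classical agnostic problem (Anthony and Bartlett, 1999, Chapter 5). For an individual class, Theorem 3 leaves a gap between $r/\epsilon$ and $r/\epsilon^2$.

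One might expect a large unlabeled sample to substitute for knowledge of $\mu$. It does not.

**Theorem 4.** *For every integer $v\ge1$ there is a problem on a countable space, with $r\le1$ and VC dimension at most $v+1$, such that:*

*(a) for all finite $n,N$ and all $\alpha\in[1,3/2)$, every learner has*
$$\sup_PE\{R(\hat g)-\alpha\eta\}\ge\frac16\Big(\frac32-\alpha\Big)-\frac n{9v};$$

*(b) every supervised learner has $E\,R(\hat g)\ge(1-v^{-1/2})/6-n/(9v)$ for some $P$ with $\eta=0$.*

On this problem, $O(\log(1/\delta)/\epsilon^2)$ labels give the factor one when $\mu$ is known. With any $N$ fixed in advance, every factor below $3/2$ requires order $v$ labels. Part (b) shows that no function of $r$ bounds the supervised sample complexity. This answers in the negative the question, recorded in Attias et al. (2022), of whether the two coincide.

# Supplementary Material

Appendix A proves the results of Section 4. Appendix B proves the voting, covering and boosting lemmas. Appendix C states two results from the literature.

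## A Proofs of Main Results

### A1 Proof of Theorem 1

The proof has three parts. Part 1 shows that (3) and (4) are feasible. Part 2 bounds the risk on the pool, and Part 3 passes to the population.

#### Part 1: Feasibility

Fix the instances $X_i$ and a positive probability vector $w=w_t$. The pairs $(Q,\psi)$ that satisfy (3) form a compact convex set, and (4) is affine in $(Q,\psi)$. By the minimax theorem, it suffices to satisfy (4) on average under an arbitrary distribution $\nu$ of $(h,\mathbf y)$. Write $F=f_h$, and let $\mathsf H_i$ be the squared Hellinger distance between the law of $(F,y_i)$ and the product of its marginals.

*The vote.* With $\kappa$ from Lemma B1, we define $Q$ by the following draws, made independently of $(h,\mathbf y)$.

- With probability $3/5-23\kappa$, draw $f$ from the law of $F$. Draw five hypotheses independently from the law of $h$ given $F=f$, and take the majority of their voters.
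- With probability $2/5+18\kappa$, do the same with seven hypotheses.
- With probability $5\kappa$, draw three hypotheses independently from the law of $h$. Take the vote with $\theta=1$ or $\theta=3$, according to a fair coin.

Fix $i$ and use the notation of Lemma B1, with
$$Y=y_i,\qquad\sigma=F(i),\qquad A=\{h^\star(X_i)=F(i)=y_i\}.$$
A majority is correct at $(X_i,y)$ if most of its voters are. In the first two rules, given $f$, the label equals $f(i)$ with probability $\pi_{f(i)}$. By (2), each voter is correct at $(X_i,f(i))$ with probability at least $\nu(A\mid F=f)$. These rules are therefore correct with probabilities at least $g_5$ and $g_7$.

In the third rule, each voter is correct at $(X_i,y)$ with probability at least $a_y$. One of the two thresholds needs one correct voter and the other needs three. This rule is therefore correct with probability at least $g_0$. Lemma B1 gives
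$$E_\nu\,\ell(Q;X_i,y_i)\le\tfrac32\nu(A^c)+C_0\mathsf H_i.$$
On $A^c$, either $\ell(h;X_i,y_i)=1$ or $h^\star(X_i)=-f_h(i)$. Averaging over $i$ and using (1), we obtain
$$E_\nu R_N(Q;\mathbf y)\le\frac32\{E_\nu R_N(h;\mathbf y)+\tau\}+\frac{C_0}N\sum_i\mathsf H_i.\tag{7}$$

*The scores.* We use bounded likelihood ratio tests, in the manner of Baraud et al. (2017). If $\nu(y_i=y)=0$, set $\psi(\cdot,i,y)=0$. Otherwise, let $w'$ be the law of $F$ given $y_i=y$, and set
$$T=\frac{w'-w}{w'+w},\qquad\psi(\cdot,i,y)=\frac T2,\qquad \Delta=\sum_f\frac{\{w'(f)-w(f)\}^2}{w'(f)+w(f)}.$$
Since $\sum(w'+w)T=0$ and $\sum(w'-w)T=\Delta$, we have $\sum w'T=\Delta/2$ and $\sum wT=-\Delta/2$. Moreover, $\sum wT^2\le\Delta$. The inequality $e^x\le1+x+x^2$ on $[-1,1]$ then gives (3).

We also have $\sum w'\psi=\Delta/4\ge\mathrm{Hel}^2(w',w)/4$. Averaging over $y$ yields
$$E_\nu\psi(F,i,y_i)\ge\tfrac14\mathrm{Hel}^2(\nu_{F,y_i},\,w\otimes\nu_{y_i}).$$
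Marginalization contracts the Hellinger distance, so the triangle inequality gives
$$\mathsf H_i^{1/2}\le\mathrm{Hel}(\nu_{F,y_i},w\otimes\nu_{y_i})+\mathrm{Hel}(w,\nu_F)\le2\,\mathrm{Hel}(\nu_{F,y_i},w\otimes\nu_{y_i}).$$
Hence $\mathsf H_i\le16E_\nu\psi(F,i,y_i)$. Together with (7), this proves feasibility with $C_1=16C_0$.

#### Part 2: Risk on the pool

By (3), the normalizer in the update is at most one. Thus, for every $f$,
$$\sum_{t=1}^n\psi_t(f,J_t,Y_{J_t})\le\log\frac{w_{n+1}(f)}{w_1(f)}\le\log|\mathcal F|.\tag{8}$$
Condition on the pool, including its hidden labels $\mathbf Y$. Given $J_1,\dots,J_{t-1}$, the $t$-th summand in (8) has mean $N^{-1}\sum_i\psi_t(f,i,Y_i)$. Let $\zeta=d\log^2(n/d)/n$. Averaging (4) over $t$ at $\mathbf y=\mathbf Y$ and using (1), we get
$$E\{R_N(\bar Q;\mathbf Y)\mid\text{pool}\}\le\tfrac32\min_{h\in\mathcal H}R_N(h;\mathbf Y)+C\zeta.$$
Consequently, $E\,R_N(\hat g;\mathbf Y)\le\frac32\eta+C\zeta$.

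#### Part 3: Generalization

By Lemma B3, every vote is determined by $(k,\theta)$ and a list of $K\lesssim m\log N$ pool indices with signs. There are at most $49(2N)^K$ such descriptions. For a fixed description, the classifier is independent of the examples whose indices are not listed. If $K\le N/2$, its average loss on those examples is at most $R_N(g;\mathbf Y)+2K/N$.

The multiplicative Chernoff bound and a union bound show that, with probability at least $1-\delta$, all $g\in\mathcal G$ satisfy
$$R(g)\le R_N(g;\mathbf Y)+C\Big\{\sqrt{R_N(g;\mathbf Y)\beta_\delta}+\beta_\delta\Big\},\qquad\beta_\delta=\beta+\frac{\log(1/\delta)}N.\tag{9}$$
If $K>N/2$, then $\beta\gtrsim1$ and (9) is trivial. Take $\delta=1/N$. Jensen's inequality, Part 2 and $\sqrt{\zeta\beta}\le\zeta+\beta$ complete the proof. ∎

### A2 Proof of Corollary 1

Run IAV with half of the labels, and fix $h$ with $R(h)\le\eta+\epsilon$. Apply Azuma's inequality to the bounded summands of (8), conditionally on the pool, and apply Hoeffding's inequality to $R_N(h;\mathbf Y)$. Together with (4) and (9), the stated sample sizes give $R(\bar Q)\le\frac32\eta+C\epsilon$ with probability at least $1-3\delta$.

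By Markov's inequality, a draw from $\bar Q$ has risk above $R(\bar Q)+\epsilon$ with probability at most $1/(1+\epsilon)$. Among $\lceil2\log(1/\delta)/\epsilon\rceil$ independent draws, one therefore has risk at most $R(\bar Q)+\epsilon$ with probability at least $1-\delta$. Select the draw with the least empirical robust risk on the remaining labels. By Hoeffding's inequality, this costs $O(\epsilon)$ with probability at least $1-\delta$. Rescaling $\epsilon$ and $\delta$ finishes the proof. ∎

### A3 Proof of Theorem 2

We combine the conflicting pairs of Montasser et al. (2019) and Attias et al. (2022) with parity functions. The space consists of two anchors $o_+,o_-$ and points $x_j^+,x_j^-,z_j$ for $j\in\mathbb F_2^v$. Let
$$\mathcal U(o_\pm)=\{o_\pm\},\qquad\mathcal U(x_j^\pm)=\{x_j^\pm,z_j,o_\pm\},\qquad\mathcal U(z_j)=\mathcal X.$$
For $s\in\mathbb F_2^v$, put $\chi_s(j)=(-1)^{s\cdot j}$. Define $h_s(o_\pm)=h_s(x_j^\pm)=\pm1$ and $h_s(z_j)=\chi_s(j)$. No point receives both signs from the $h_s^\star$, so $d=0$. The VC dimension is at most $\log_2|\mathcal H|=v$.

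Let $\xi=\sqrt{v/(8N)}$. The distribution $P_s$ gives mass $1/3$ to each of $(o_+,+1)$ and $(o_-,-1)$. With the remaining probability, it draws a uniform $j$ and an independent sign $\omega$ with mean $\xi$, and sets $Y=\chi_s(j)$ and $X=x_j^{\omega Y}$. Then $\eta\le R(h_s)=(1-\xi)/6$.

For a classifier $g$, let $c_g(s)=2^{-v}\sum_jg(z_j)\chi_s(j)$. If $g$ is correct at both anchors, it errs whenever $\omega=-1$ or $g(z_j)\ne\chi_s(j)$. Hence
$$R(g)\ge\frac{1-\xi}6+\frac{1+\xi}{12}\{1-c_g(s)\}\ge\frac{1-\xi}4+\frac\xi6-\frac{|c_g(s)|}6.\tag{10}$$
If $g$ errs at an anchor, then $R(g)\ge1/3$ and (10) still holds.

Let $P_0$ be defined like $P_s$, except that $Y$ is a fair sign independent of $j$. Let $L_s$ be the likelihood ratio of the observed data under $P_s$ and $P_0$. Away from the anchors, a labeled example contributes $1+Y\chi_s(j)$ and an unlabeled example $x_j^{\pm}$ contributes $1\pm\xi\chi_s(j)$. Therefore
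$$E_0L_s^2\le2^n(1+\xi^2)^N\le2^{v/2}.$$
Parseval's identity gives $\sum_sc_g(s)^2=1$. For uniform $s$, the Cauchy–Schwarz inequality yields
$$E|c_{\hat g}(s)|=2^{-v}E_0\sum_sL_s|c_{\hat g}(s)|\le2^{-v}\Big(\sum_sE_0L_s^2\Big)^{1/2}\le2^{-v/4}.$$
By (10), the average of $R(\hat g)-\alpha\eta$ is at least $\{(\frac32-\alpha)(1-\xi)+\xi-2^{-v/4}\}/6$. This implies the stated bound. ∎

### A4 Proof of Theorem 3

#### Part 1: Upper bound

Apply Bernstein's inequality to $1_I-1_{I'}$ and $1_{I\triangle I'}$ for all $I\in\mathcal I_j$ and $I'\in\mathcal I_{j-1}$, where $\mathcal I_0=\{\emptyset\}$. Allow total failure probability $2^{-j}\delta$ at level $j$. By (5), with probability at least $1-\delta$, every chain satisfies
$$|(P_n-P)(1_{I_j}-1_{I_{j-1}})|\lesssim\sqrt{P(D_j)\kappa_j}+\kappa_j,\qquad P_n(D_j)+\kappa_j\asymp P(D_j)+\kappa_j.$$
On this event, $|(P_n-P)(I_k)|\le\mathrm{pen}$ if $C_2$ is large enough. By (6), every chain therefore satisfies
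$$1-R(\hat g)\ge P(I_k)-2\,\mathrm{pen}\ge P(I_k)-C\sum_{j\le k}\Big\{\sqrt{P(D_j)\kappa_j}+\kappa_j\Big\}.\tag{11}$$

Fix $h\in\mathcal H$ and let $S=S_h$. By (5) and the accuracy of $\hat\mu$, there are $I_j\in\mathcal I_j$ with
$$P(S\setminus I_j)\le2^{-j}+\epsilon\le3\cdot2^{-j},\qquad j\le J.$$
Put $e_j=P(I_j\setminus S)$. Let $k$ be the first index with $e_k>6\cdot2^{-k}$, or $k=J$ if there is none. For $0\le j<k$ we have $P(I_j\triangle S)\le9\cdot2^{-j}$. Thus
$$P(D_j)\le27\cdot2^{-j}\ \ (j<k),\qquad P(D_k)\le21\cdot2^{-k}+e_k.$$
By the choice of $k$,
$$P(I_k)\ge P(S)+e_k-3\cdot2^{-k}\ge P(S)+e_k/2-3\epsilon.$$
Since $\kappa_j\le j^3\epsilon^2$, we have $\sum_j\sqrt{2^{-j}\kappa_j}\lesssim\epsilon$ and $\sum_j\kappa_j\le J^4\epsilon^2\lesssim\epsilon$. The remaining term of (11) obeys $C\sqrt{e_k\kappa_k}\le e_k/2+C^2\kappa_k/2$. Hence $R(\hat g)\le R(h)+O(\epsilon)$ for every $h$, which proves (a).

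#### Part 2: Lower bound

Take $k$ shattered pairs, with $z_j\in\mathcal U(x_j^+)\cap\mathcal U(x_j^-)$. Shattering forces points from different pairs to be distinct. Let $w=1/(18n)$, and draw independent signs $b_j$ that equal $+1$ with probability $3/4$. For $j<k$, block $j$ puts mass $2w$ on $(x_j^+,b_j)$ and mass $w$ on $(x_j^-,-1)$. The remaining mass is on $(x_k^+,+1)$. The marginal does not depend on $b$.

A hypothesis with pattern $(b_1,\dots,b_{k-1},+1)$ is correct at $(x_k^+,+1)$, and on expected mass at least $7w/4$ in each block. In block $j$, the learner is correct on mass at most $2w\,1\{b_j=+1\}$ if $\hat g(z_j)=+1$, and at most $w+2w\,1\{b_j=-1\}$ otherwise.

If no labeled example falls in the block, both bounds have conditional mean $3w/2$. Otherwise, their maximum has conditional mean $9w/4$. The latter event has probability at most $3wn=1/6$. Each block thus contributes at least $7w/4-13w/8=1/(144n)$ to the expected excess risk. ∎

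### A5 Proof of Theorem 4

#### Part 1: Construction

For each positive multiple $L$ of $v$, take the set in Lemma C2 with $L^2$ coordinates, and merge its coordinates into $L$ blocks of size $L$. Call the result $\Theta_L$. It has no square, since a square on two blocks would restrict to a square on two original coordinates. The *fiber* of $\theta$ at $j$, consisting of the words that agree with $\theta$ outside block $j$, has at least $L$ elements.

Introduce a point $x_{L,j,a}$ for each symbol $a$ used in block $j$, and give it a sign $\sigma(x_{L,j,a})$. Let $B(\theta,j)$ be the average of $\sigma(x_{L,j,\theta'_j})$ over the words $\theta'$ in the fiber. Independent fair signs give $E|B(\theta,j)|\le L^{-1/2}$. We can therefore fix the signs so that the average of $|B(\theta,j)|$ over $\theta\in\Theta_L$ and $j\in[L]$ is at most $L^{-1/2}$.

For $\theta\in\Theta_L$, let $X_\theta=\{x_{L,j,\theta_j}:j\le L\}$. Add anchors $o_\pm$ and points $z_{L,j}$. Add also a point $e_{\theta,x}$ for each word $\theta$, over all $L$, and each $x$-point outside $X_\theta$. Define
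$$\mathcal U(o_\pm)=\{o_\pm\},\qquad\mathcal U(x)=\{x,o_{\sigma(x)},z_{L,j}\}\cup\{e_{\theta,x}:x\notin X_\theta\}\quad\text{for }x=x_{L,j,a},$$
and let $\mathcal U$ equal $\mathcal X$ at all other points. For each word $\theta$ and each $b\in\{\pm1\}^{\mathbb Z/v\mathbb Z}$, define $h=h_{\theta,b}$ by
$$h(o_\pm)=\pm1,\qquad h(x)=\sigma(x),\qquad h(z_{L,j})=b_{j\bmod v},\qquad h(e_{\theta',x})=\begin{cases}-\sigma(x),&\theta'=\theta,\\ \sigma(x),&\theta'\ne\theta.\end{cases}$$
Then $S_h$ consists of the two labeled anchors and the pairs $(x,\sigma(x))$ with $x=x_{L,j,\theta_j}\in X_\theta$ and $\sigma(x)=b_{j\bmod v}$.

#### Part 2: Dimensions

A shattered set contains no anchor, no $x$-point, and at most one $z$-point for each residue. It contains at most one $e$-point, since two such points are either always flipped together or never flipped together. The VC dimension is therefore at most $v+1$.

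A robustly shattered pair cannot involve an anchor, because the labeled anchors lie in every $S_h$. It thus consists of two $x$-points with opposite signs and the same $(L,j)$. Two pairs that are shattered together must have the same $L$. If they have the same $j$, mixed patterns are impossible. If they have different $j$, they form a square in $\Theta_L$. Hence $r\le1$.

#### Part 3: Lower bounds

Fix $L$, and draw $\theta\in\Theta_L$ and $b$ independently and uniformly. Let $P$ give mass $1/3$ to each labeled anchor and mass $1/(3L)$ to each pair $(x_{L,j,\theta_j},b_{j\bmod v})$. Then $E\eta\le E\,R(h_{\theta,b})=1/6$.

Call $j$ *successful* if $\sigma(x_{L,j,\theta_j})=b_{j\bmod v}=\hat g(z_{L,j})$. The risk $R(\hat g)$ is at least one third of the fraction of unsuccessful $j$. This is immediate if $\hat g$ errs at an anchor, and follows from the definition of $\mathcal U$ otherwise.

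Fix $j$. Except with probability $(n+N)/(3L)+n/(3v)$, no example comes from block $j$ and no labeled example comes from a block congruent to $j$. This event is independent of $(\theta,b)$. On it, the data depend on neither $\theta_j$ nor $b_{j\bmod v}$. Given the other coordinates, $\theta$ is uniform on its fiber and $b_{j\bmod v}$ is a fair sign. So $j$ is successful with conditional probability at most $\{1+|B(\theta,j)|\}/4$. Therefore
$$E\,R(\hat g)\ge\frac13\left(\frac34-\frac1{4\sqrt L}-\frac{n+N}{3L}-\frac n{3v}\right).$$
Letting $L\to\infty$ proves (a).

For (b), take $L=v$ and $b_{j\bmod v}=\sigma(x_{v,j,\theta_j})$, so that $\eta=0$. Block $j$ is unobserved with probability at least $1-n/(3v)$. It is then successful with conditional probability at most $\{1+|B(\theta,j)|\}/2$. The bound follows in the same way. ∎

## B Auxiliary Results

### B1 The Voting Inequality

For $k=5,7$, let $M_k(p)=\Pr\{\mathrm{Bin}(k,p)>k/2\}$, and let $M_0(p)=\{p^3+1-(1-p)^3\}/2$. These polynomials are increasing on $[0,1]$ and fix $0$, $1/2$ and $1$. Their slopes at $1/2$ are $15/8$, $35/16$ and $3/4$, respectively.

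**Lemma B1.** *There are universal constants $\kappa\in(0,1/50]$ and $C_0$ with the following property. Let $F$ be finitely valued, let $Y$ and $\sigma=\sigma(F)$ be signs, and let $A\subseteq\{Y=\sigma\}$ be an event. Define*
$$\pi_y=\Pr(Y=y),\qquad p=\Pr(A\mid F),\qquad a_y=\Pr(A,\sigma=y),$$
$$g_k=E\{\pi_\sigma M_k(p)\}\ \ (k=5,7),\qquad g_0=\sum_y\pi_yM_0(a_y).$$
*Let $\mathsf H$ be the squared Hellinger distance between the law of $(F,Y)$ and the product of its marginals. Then*
$$\Big(\frac35-23\kappa\Big)g_5+\Big(\frac25+18\kappa\Big)g_7+5\kappa g_0\ge\frac{3\Pr(A)-1}2-C_0\mathsf H.$$

Without $g_0$, the argument below would leave an error of order $\sqrt{\mathsf H}$. The term $g_0$ provides a gain where $\sigma$ is uncertain. It plays the role that abstention plays in the fast rates of Bousquet and Zhivotovskiy (2021).

*Proof.* Let $\bar p=\Pr(A)$, $\rho=\pi_\sigma$ and $q=\Pr(Y=\sigma\mid F)\ge p$. Define
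$$D=(\sqrt q-\sqrt\rho)^2+(\sqrt{1-q}-\sqrt{1-\rho})^2,\qquad G=(1-p)(2p-1)^2+(q-p),\qquad\Xi=E(G+D).$$
Then $\mathsf H=E\,D$. Let $M=\frac35M_5+\frac25M_7$ and $\Gamma=5g_0-23g_5+18g_7$. The left side of the lemma is $E\{\rho M(p)\}+\kappa\Gamma$.

We first show that
$$pM(p)-\frac{3p-1}2\ge\frac12(1-p)(2p-1)^2.\tag{12}$$
Write $t=2p-1$ and $w=1-t^2$. Expanding the binomial probabilities gives
$$2M(p)-1=t\phi,\qquad\phi=1+\frac w2+\frac{3w^2}8+\frac{w^3}8.$$
Clearly $\phi\le2$. Also, $(2-w)\phi=2+w^2/4-w^3/8-w^4/8\ge2$, so $\phi\ge2/(1+t^2)$. The left side of (12) equals $t\{(1+t)\phi-2\}/4$. The upper bound on $\phi$ for $t\le0$, and the lower bound for $t\ge0$, show that it is at least $t^2(1-t)/4$. This is (12).

It follows that $qM(p)-(3p-1)/2\ge c_1G$ for a universal $c_1>0$. Indeed, for $p\ge1/4$ we have $M(p)\ge M(1/4)>0$, while for $p<1/4$ the right side of (12) is at least $3/32$. Hence
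$$E\{\rho M(p)\}-\frac{3\bar p-1}2\ge c_1(\Xi-\mathsf H)-E\{(q-\rho)M(p)\}.\tag{13}$$

We claim that, for some $s\ge0$,
$$E\{(q-\rho)M(p)\}\le C\big(\sqrt{s\mathsf H}+\sqrt{\Xi\mathsf H}\big),\qquad\Gamma\ge\frac s4-C\Xi.\tag{14}$$
Given (14), choose $\kappa=\min\{1/50,c_1/(2C)\}$. By (13), the left side of the lemma exceeds $(3\bar p-1)/2$ by at least
$$\frac{c_1}2\Xi+\frac\kappa4s-C\sqrt{s\mathsf H}-C\sqrt{\Xi\mathsf H}-c_1\mathsf H\ge-C_0\mathsf H,$$
by Young's inequality. It remains to prove (14). We use the elementary bounds
$$|q-\rho|\le2\sqrt D,\qquad|\rho-p|\lesssim\sqrt{G+D},\qquad|p-\tfrac12|\lesssim\sqrt G\ \text{ if }p\le\tfrac78.\tag{15}$$
The statement is symmetric under exchanging the two signs, and we consider two cases.

**Case 1: $\pi_+>3/4$.** Let $Z=(1-p)+(1-\rho)$. If $p\ge5/8$, then $1-p\le16G$ and $1-\rho\le2(1-p)+2D$. If $p<5/8$, then (15) and $|\rho-1/2|>1/4$ give $G+D\gtrsim1$. In both situations $Z\lesssim G+D$, so $EZ\lesssim\Xi$.

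On $\{\sigma=-1\}$ we have $Z\ge3/4$, so $\Pr(\sigma=-1)\lesssim\Xi$. Therefore
$$1-a_+\le E(1-p)+\Pr(\sigma=-1)\lesssim\Xi,\qquad1-\pi_+\le E(1-\rho)\lesssim\Xi.$$
Each $M_k$ is Lipschitz with $M_k(1)=1$, so $g_0,g_5,g_7$ all lie in $[1-C\Xi,1]$. The coefficients of $\Gamma$ sum to zero, and hence $|\Gamma|\lesssim\Xi$. Moreover,
$$|q-\rho|\le\sqrt D\,(\sqrt{1-q}+\sqrt{1-\rho})\le2\sqrt{DZ}.$$
The Cauchy–Schwarz inequality gives (14) with $s=0$.

**Case 2: $1/4\le\pi_+\le3/4$.** Exchange the signs if necessary so that $s=\Pr(\sigma=-1)\le1/2$. We have
$$(p-\tfrac12)^2+(\rho-\tfrac12)^2\lesssim G+D.\tag{16}$$
For $p\le7/8$ this follows from (15). For $p>7/8$ we have $|\rho-p|>1/8$, so $G+D\gtrsim1$.

The variable $\sigma(q-\rho)=\Pr(Y=+1\mid F)-\pi_+$ has mean zero. Consequently,
$$E(q-\rho)=2E\big[(q-\rho)1\{\sigma=-1\}\big]\le4\sqrt{s\mathsf H}.$$
By (16), $E|(q-\rho)\{M(p)-\frac12\}|\lesssim\sqrt{\Xi\mathsf H}$. These two bounds give the first half of (14).

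Put $u=\bar p-\frac12$, $\omega=\pi_+-\frac12$ and $\mathcal E=\Xi+\sqrt{s\Xi}$. By (16), $|u|+|\omega|\lesssim\sqrt\Xi$. Since $E\rho-\frac12=(1-2s)\omega$, a Taylor expansion gives
$$g_k=\frac14+\frac\omega2+\frac u2M_k'(\tfrac12)+O(\mathcal E),\qquad k=5,7.$$
For $g_0$, we write
$$g_0=\tfrac12\{M_0(a_+)+M_0(a_-)\}+\omega\{M_0(a_+)-M_0(a_-)\}.$$
Since $a_++a_-=\bar p$ and $a_-\le s$, the second bracket is $\frac12+O(|u|+s)$. Direct expansion shows that the first bracket equals $M_0(\bar p)+3a_+a_-(1-\bar p)$. Thus
$$g_0=\frac14+\frac\omega2+\frac u2M_0'(\tfrac12)+\frac32a_+a_-(1-\bar p)+O(\mathcal E).$$
By (16) and the Cauchy–Schwarz inequality,
$$a_-=\frac s2+O(\sqrt{s\Xi}),\qquad a_+=\frac{1-s}2+O(\sqrt\Xi),\qquad1-\bar p=\frac12+O(\sqrt\Xi).$$
Hence $a_+a_-(1-\bar p)=s(1-s)/8+O(\mathcal E)$. The coefficients of $\Gamma$ satisfy
$$5-23+18=0,\qquad5\cdot\frac34-23\cdot\frac{15}8+18\cdot\frac{35}{16}=0,$$
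so its constant and linear terms cancel. We conclude that
$$\Gamma=\frac{15}{16}s(1-s)+O(\mathcal E)\ge\frac s4-C\Xi,$$
which is the second half of (14). ∎

### B2 Covering Independent Sets

**Lemma B2.** *Let $\hat\mu$ be finitely supported and let $\gamma\in(0,1/2]$. There is a family $\mathcal I$ of independent sets in the conflict graph, with $\log|\mathcal I|\lesssim r\log^3(1/\gamma)$, such that every $h\in\mathcal H$ has some $I\in\mathcal I$ with $\sum_{(x,y)\in S_h\setminus I}\hat\mu(x)\le\gamma$.*

*Proof.* Restrict the graph to $V=\mathrm{supp}(\hat\mu)\times\{\pm1\}$, and give $u=(x,y)$ the weight $\mu_u=\hat\mu(x)>0$. For $W\subseteq V$, define
$$\Phi(W)=\min\Big\{\sum_{u\in W}\mu_ua_u:\ a\ge0,\ a_ua_{u'}\ge1\text{ for every edge }uu'\text{ in }W\Big\}.$$
The minimum is attained, and $\Phi(W)\le2$. Fix a minimizer $a$, which vanishes on isolated vertices. For the other vertices, the problem is convex in $\log a_u$ with linear constraints. The Karush–Kuhn–Tucker conditions give edge weights $\lambda_e\ge0$ with
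$$\mu_ua_u=\sum_{e\ni u}\lambda_e,\qquad\sum_e\lambda_e=\Phi(W)/2\le1.$$

Let $T=\lceil\log(4/\gamma)/\log(3/2)\rceil$, $K=8T/\gamma$ and $\tau=1/(2K^2)$. We describe one round, which leaves $W$ unchanged if it has no edge.

Each $S_h$ defines a partial function on the edges in $W$. Its value is the sign of the endpoint in $S_h$, or $\star$ if there is none. By the definition of $r$, this partial class has VC dimension at most $r$. Lemma C1, applied to the normalized $\lambda$, gives a list of at most $\exp\{Cr\log^2(1/\tau)\}$ ways to declare a winner and a loser on each edge. For each $h$, some member of the list satisfies
$$\sum_{u\in S_h\cap W}\Lambda_u\le\tau,\tag{17}$$
where $\Lambda_u$ is the total weight of the edges that $u$ loses. For any member of the list, define
$$W'=\{u\in W:a_u<1/K\}\cup\{u\in W:a_u\le K,\ \Lambda_u\le\mu_ua_u/4\}.$$

Every neighbor of a vertex with $a_u<1/K$ has value above $K$ and is deleted. Such vertices are therefore isolated in $W'$, and we may reset their values to zero. Every other vertex of $W'$ wins at least three quarters of its incident weight. Since each edge has one winner,
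$$\Phi(W')\le\frac43\sum_e\lambda_e=\frac23\Phi(W).$$

Suppose now that (17) holds. The vertices with $a_u>K$ have total weight at most $2/K$. Any other deleted vertex satisfies $\mu_u\le K\mu_ua_u<4K\Lambda_u$. The round thus deletes weight at most $2/K+4K\tau=4/K$ from $S_h$.

Start from $V$ and perform $T$ rounds. The final set $W_T$ has $\Phi(W_T)\le\gamma/2$. With $a$ its minimizer, let $I=\{u\in W_T:a_u<1\}$. This set is independent, and $W_T\setminus I$ has weight at most $\gamma/2$.

Let $\mathcal I$ consist of the outputs of all sequences of choices from the lists. Then $\log|\mathcal I|\lesssim Tr\log^2(1/\tau)\lesssim r\log^3(1/\gamma)$. For each $h$, a sequence that satisfies (17) in every round removes weight at most $4T/K+\gamma/2=\gamma$ from $S_h$. ∎

### B3 Construction of the Voters

The following is the standard boosting argument of David et al. (2016) and Montasser et al. (2019).

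**Lemma B3.** *Suppose that Assumption 1 holds, and let $T$ be the least odd integer with $T\ge18\log(2N)$. For every $h\in\mathcal H$ there is a majority $\tilde h$ of $T$ outputs of $\mathbb A$, each computed from $m$ signed pool instances, that satisfies (2).*

*Proof.* Let $\mathcal Z=\{(X_i,h^\star(X_i)):h^\star(X_i)\ne\star\}$. If $\mathcal Z$ is empty, any such majority works. Otherwise, every distribution on $\mathcal Z$ has $\eta=0$, so some tuple in $\mathcal Z^m$ gives an output with risk at most $1/3$ under that distribution. By the minimax theorem, there is a random tuple whose output is correct at each point of $\mathcal Z$ with probability at least $2/3$. Draw $T$ independent copies. By Hoeffding's inequality, the probability that their majority errs at some point of $\mathcal Z$ is at most $Ne^{-T/18}\le1/2$. ∎

## C Additional Technical Details

### C1 Statements of Existing Results

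**Lemma C1** (Alon et al., 2026, Section 2.2.1). *Consider a class of partial functions with VC dimension at most $d$, where $d\ge1$, on a finite set with a probability measure $\lambda$. For $\tau\in(0,1/2]$, there is a family $\mathcal F$ of total functions with $\log|\mathcal F|\lesssim d\log^2(1/\tau)$ such that every partial function $h^\star$ in the class has some $f\in\mathcal F$ with $\lambda(h^\star=-f)\le\tau$.*

The cited theorem is stated for uniform $\lambda$. For general $\lambda$, choose a rational probability vector $\lambda'\ge\lambda/2$ and repeat the points in proportion to $\lambda'$. This does not increase the VC dimension. Apply the theorem with accuracy $\tau/4$ and take a majority over the copies of each point, which at most doubles the error.

A *square* in a set of words consists of two coordinates and symbols $a\ne a'$ and $c\ne c'$ such that all four pairs in $\{a,a'\}\times\{c,c'\}$ occur on those coordinates.

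**Lemma C2** (Brukhim et al., 2022, Theorem 2). *For every $k$ there is a nonempty finite set $\Theta$ of words of length $k$ that has no square and in which, for every $\theta\in\Theta$ and every coordinate $j$, some word of $\Theta$ differs from $\theta$ exactly at $j$.*

This is the finite form of their theorem that a class can have Natarajan dimension one and infinite Daniely–Shalev-Shwartz dimension.
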